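\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bS}{\bar S}
\newcommand{\ntwo}[1]{\|#1\|_{L^2}}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty}}

\title{A short proof of the graph limit for collective dynamics\\ with time-varying weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the graph limit theorem of Ayi and Pouradier Duteil for opinion dynamics with evolving weights of influence, under its original assumptions. The continuum solution is the fixed point of a Picard map, and the solution with $N$ agents is the fixed point of the same map followed by an average over $N$ cells. One contraction estimate then gives the well-posedness of both systems and the convergence, with an error comparable to that of the best approximation of the limit by step functions. We finish by applying the same argument to the weight dynamics used in the mean-field limit.
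\end{abstract}

\section{Introduction}

Models of collective behavior seek to explain how patterns such as consensus or clustering arise from pairwise interactions. In the classical models of opinion formation \cite{HK}, an agent is described by its opinion alone. McQuade, Piccoli and Pouradier Duteil \cite{MPP} added a \emph{weight of influence}, which measures how strongly the agent acts on the others and which has dynamics of its own. The opinions $x_i\in\R^d$ and the weights $m_i\in\R$ then obey
\begin{equation}\label{eq:micro}
\frac{d}{dt}x_i=\frac1N\sum_{j=1}^N m_j\,\phi(x_j-x_i),\qquad
\frac{d}{dt}m_i=\psi_i^{(N)}\big((x_j)_j,(m_j)_j\big),\qquad i\in\{1,\dots,N\}.
\end{equation}

There are two standard ways of letting $N$ tend to infinity. The \emph{mean-field limit} follows the distribution of weight in the space of opinions \cite{PD}. The \emph{graph limit}, justified by Medvedev \cite{M14} for static networks, keeps the labels of the agents and turns them into a continuous variable. Ayi and Pouradier Duteil established the graph limit of \eqref{eq:micro} for general non-local weight dynamics \cite[Theorem 1]{APD}; see also their review \cite{APD24}. Their proof has several stages. Two decoupled equations are solved by contraction on short time intervals, and a second iteration couples them. The construction is then adapted to the finite system. Finally, convergence follows from two energy estimates, a consistency estimate and Gronwall's lemma.

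The closest later work is that of Throm \cite{Th}, on general adaptive networks with bounded interactions. He constructs the limit by a single iteration, which contracts in $L^2$ on short intervals and whose iterates are bounded in $L^\infty$ by induction. Convergence is again a separate energy argument. Paul and Tr\'elat \cite{PT} proceed by Riemann sums, for continuous pairwise kernels and Riemann integrable data. Singular weight dynamics are treated in \cite{BCJ}.

In the present paper, we show that convergence needs no stability estimate of its own. Let $\Gamma$ be the Picard map of the limit equation, and let $P_N$ be the average over $N$ cells. The two systems are
\[
u=\Gamma u\qquad\text{and}\qquad u_N=P_N\Gamma u_N .
\]
We exhibit one closed set of curves, preserved by $\Gamma$ and by every $P_N$, on which $\Gamma$ contracts distances by a factor $\frac12$. Both solutions therefore exist, and the triangle inequality gives $\|u_N-u\|\le 2\|P_Nu-u\|$. There is no decoupling, continuation in time, energy estimate or appeal to Gronwall's lemma.

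The ingredients are known, and our contribution is their combination. The interpretation of a network as a Galerkin scheme for its continuum limit comes from Medvedev's work \cite{M14,KVM,M26}. The comparison of a fixed point with its projected version is classical in the theory of projection methods \cite{KV}, and the exponentially weighted norm is Bielecki's \cite{B}. Contracting in $L^2$ while keeping $L^\infty$ bounds is an idea of \cite{APD,Th}, and our bound on the weights has the same form as in \cite{Th}.

Section \ref{sec:model} introduces the model and states the theorem. Section \ref{sec:gl} contains its whole proof, which uses only Banach's fixed point theorem and elementary properties of $L^2$. Section \ref{sec:mf} is a supplement on the mean-field limit.

\section{Presentation of the model and main result}\label{sec:model}

Fix $T>0$ and let $I=[0,1]$. A state of the population is a pair $u=(x,m)$ in the Banach space
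\[
H:=L^2(I;\R^d)\times L^2(I;\R),\qquad \|(x,m)\|_H:=\ntwo{x}+\ntwo{m}.
\]
Our assumptions are those of \cite{APD}, with the two Lipschitz conditions on $\psi$ written as one.

\begin{hyp}\label{hyp:phi}
The map $\phi:\R^d\to\R^d$ is $L_\phi$-Lipschitz and vanishes at $0$.
\end{hyp}

\begin{hyp}\label{hyp:psi}
The map $\psi:I\times H\to\R$ is measurable in its first variable, and for some $L_\psi,C_\psi>0$,
\begin{align}
\ntwo{\psi(\cdot,v)-\psi(\cdot,w)}&\le L_\psi\|v-w\|_H&&\text{for all }v,w\in H,\label{eq:psilip}\\
\ninf{\psi(\cdot,x,m)}&\le C_\psi(1+\ninf{m})&&\text{for all bounded }x,m.\label{eq:psisub}
\end{align}
\end{hyp}

Given $u_0=(x_0,m_0)$, the \emph{graph limit equation} is
\begin{equation}\label{eq:GL}
\partial_t x=V(x,m),\qquad \partial_t m=\psi(\cdot,x,m),\qquad (x,m)(0)=u_0,
\end{equation}
where
\[
V(x,m)(s):=\int_I m(s_*)\,\phi\big(x(s_*)-x(s)\big)\,ds_* .
\]

To place the finite system in the same space, divide $I$ into the cells $I_i=[\frac{i-1}N,\frac iN)$. We call a function that is constant on each cell a \emph{step function}. The orthogonal projection of $L^2$ onto the step functions is
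\[
P_Nf:=\sum_{i=1}^N\Big(N\int_{I_i}f(s)\,ds\Big)\mathbf 1_{I_i}.
\]
It increases neither the $L^2$ norm nor the $L^\infty$ norm. We let it act on pairs componentwise, and on curves at each time.

A configuration of $N$ agents is identified with the step functions $x_N=\sum_i x_i\mathbf 1_{I_i}$ and $m_N=\sum_i m_i\mathbf 1_{I_i}$. As in \cite{APD}, the initial values in \eqref{eq:micro} are the cell averages of $u_0$, and $\psi_i^{(N)}:=N\int_{I_i}\psi(s,x_N,m_N)\,ds$. Observe that
\begin{equation}\label{eq:step}
V(x_N,m_N)\ \text{ is a step function, equal to }\ \frac1N\sum_{j=1}^N m_j\,\phi(x_j-x_i)\ \text{ on }I_i .
\end{equation}
Hence the microscopic system \eqref{eq:micro} is, cell by cell, the system
\begin{equation}\label{eq:GLN}
\partial_t x_N=V(x_N,m_N),\qquad \partial_t m_N=P_N\psi(\cdot,x_N,m_N),\qquad (x_N,m_N)(0)=P_Nu_0 .
\end{equation}

By a \emph{solution} of \eqref{eq:GL} or \eqref{eq:GLN} we mean a curve in $E:=\C([0,T];H)$ that satisfies the equations integrated in time. The right-hand sides are continuous on $H$ (Lemma \ref{lem:contr}), so a solution belongs to $\C^1([0,T];H)$ and satisfies the differential equations at every time.

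\begin{theorem}\label{th:main}
Assume Hyp.~\ref{hyp:phi} and \ref{hyp:psi}, and let $x_0\in L^\infty(I;\R^d)$ and $m_0\in L^\infty(I;\R)$.
\begin{enumerate}
\item[(i)] Systems \eqref{eq:GL} and \eqref{eq:GLN} have unique solutions $u=(x,m)$ and $u_N=(x_N,m_N)$, and $u_N(t)$ is a step function for all $t$. Moreover, $u$ belongs to $\C([0,T];L^\infty(I;\R^d\times\R))$ and is Lipschitz in time for the $L^\infty$ norm.
\item[(ii)] As $N\to\infty$,
\[
\|x-x_N\|_{\C([0,T];L^2(I;\R^d))}\to0\qquad\text{and}\qquad\|m-m_N\|_{\C([0,T];L^2(I;\R))}\to0 .
\]
More precisely, $\varepsilon_N:=\sup_{t\in[0,T]}\|u(t)-P_Nu(t)\|_H$ tends to $0$, and for some $C$ independent of $N$,
\begin{equation}\label{eq:error}
\varepsilon_N\le\sup_{t\in[0,T]}\|u(t)-u_N(t)\|_H\le C\,\varepsilon_N .
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{APD}. The normalization $\int_I m_0=1$ imposed there is not needed.

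\section{The Graph Limit}\label{sec:gl}

We set $F(v):=(V(v),\psi(\cdot,v))$ for $v\in H$. For a curve $v\in E$ and $\lambda>0$, we define
\[
(\Gamma v)(t):=u_0+\int_0^tF(v(\tau))\,d\tau,\qquad
\|v\|_\lambda:=\sup_{t\in[0,T]}e^{-\lambda t}\|v(t)\|_H .
\]
Each norm $\|\cdot\|_\lambda$ is equivalent to the usual norm of $E$, and $\|P_Nv\|_\lambda\le\|v\|_\lambda$.

\subsection{Well-posedness of the graph limit model and of the microscopic system}

We begin with the contraction estimate.

\begin{lemma}\label{lem:contr}
Let $\rho>0$ and $\lambda:=2L_\psi+4L_\phi\rho$. Then $F$ maps $H$ into $H$ and is $\frac\lambda2$-Lipschitz on the ball $B_\rho:=\{\|\cdot\|_H\le\rho\}$. Consequently $\Gamma$ maps $E$ into $E$, and for all $v,w\in E$ with values in $B_\rho$,
\begin{equation}\label{eq:contr}
\|\Gamma v-\Gamma w\|_\lambda\le\tfrac12\|v-w\|_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $f,g\in L^2$, let $A(f,g)(s):=L_\phi\int_I|f(s_*)|\,\big(|g(s_*)|+|g(s)|\big)\,ds_*$. The Cauchy--Schwarz inequality gives $\ntwo{A(f,g)}\le2L_\phi\ntwo f\ntwo g$. By Hyp.~\ref{hyp:phi},
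\[
|V(x,m)|\le A(m,x)\qquad\text{and}\qquad|V(x,m)-V(y,p)|\le A(m-p,x)+A(p,x-y).
\]
Thus $V$ maps $H$ into $L^2$ and is $2L_\phi\rho$-Lipschitz on $B_\rho$. Together with \eqref{eq:psilip} and the boundedness of $\psi(\cdot,0,0)$, this proves the claim on $F$. Inequality \eqref{eq:contr} follows from
\[
\|(\Gamma v-\Gamma w)(t)\|_H\le\frac\lambda2\int_0^te^{\lambda\tau}\,d\tau\;\|v-w\|_\lambda\le\frac12e^{\lambda t}\|v-w\|_\lambda .\qedhere
\]
\end{proof}

Next, we build the $L^\infty$ bounds into the domain of $\Gamma$. Let $R:=1+\ninf{x_0}+\ninf{m_0}$, $b:=2L_\phi Re^{C_\psi T}$ and
\[
K:=\Big\{(x,m)\in E:\ \ninf{x(t)}\le Re^{bt}\ \text{ and }\ 1+\ninf{m(t)}\le Re^{C_\psi t}\ \text{ for all }t\in[0,T]\Big\}.
\]

\begin{lemma}\label{lem:inv}
The set $K$ is nonempty and closed in $E$, and it is mapped into itself by $\Gamma$ and by every $P_N$.
\end{lemma}

\begin{proof}
The set $K$ contains the constant curve $u_0$, and $P_NK\subset K$ because $P_N$ does not increase $L^\infty$ norms. Almost everywhere bounds pass to $L^2$ limits, as one sees by extracting an almost everywhere convergent subsequence. So $K$ is closed. Applied to Riemann sums, the same fact shows that
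\begin{equation}\label{eq:int}
\Big\|\int_{t_1}^{t_2}f(\tau)\,d\tau\Big\|_{L^\infty}\le\int_{t_1}^{t_2}g(\tau)\,d\tau
\end{equation}
whenever $f\in\C([t_1,t_2];L^2)$ and $\ninf{f(\tau)}\le g(\tau)$ with $g$ continuous.

Now let $v=(x,m)\in K$. By Hyp.~\ref{hyp:phi} and \eqref{eq:psisub},
\begin{equation}\label{eq:Fbound}
\ninf{V(v(\tau))}\le2L_\phi\ninf{m(\tau)}\ninf{x(\tau)}\le bRe^{b\tau},\qquad
\ninf{\psi(\cdot,v(\tau))}\le C_\psi Re^{C_\psi\tau}.
\end{equation}
By \eqref{eq:int}, the curve $(y,p):=\Gamma v$ therefore satisfies
\[
\ninf{y(t)}\le R+\int_0^tbRe^{b\tau}d\tau=Re^{bt},\qquad
1+\ninf{p(t)}\le R+\int_0^tC_\psi Re^{C_\psi\tau}d\tau=Re^{C_\psi t}.\qedhere
\]
\end{proof}

The curves of $K$ take their values in $B_\rho$ for $\rho:=R(e^{bT}+e^{C_\psi T})$. We fix the corresponding $\lambda$ from Lemma \ref{lem:contr}. It does not depend on $N$.

\begin{proof}[Proof of Theorem \ref{th:main} (i)]
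By the two lemmas, $\Gamma$ and $P_N\Gamma$ are contractions of the complete metric space $(K,\|\cdot\|_\lambda)$. Banach's theorem provides $u,u_N\in K$ with
\begin{equation}\label{eq:fix}
u=\Gamma u,\qquad u_N=P_N\Gamma u_N .
\end{equation}
The curve $u$ solves \eqref{eq:GL}, and it is Lipschitz for the $L^\infty$ norm by \eqref{eq:int} and \eqref{eq:Fbound}. The second identity says that $u_N(t)=P_Nu_0+\int_0^tP_NF(u_N(\tau))\,d\tau$. In particular $u_N(t)$ is a step function, so $P_NV(u_N)=V(u_N)$ by \eqref{eq:step}, and $u_N$ solves \eqref{eq:GLN}.

For uniqueness, let $v,w\in E$ solve the same system. In the case of \eqref{eq:GL}, $v-w=\Gamma v-\Gamma w$. In the case of \eqref{eq:GLN}, this identity holds with $P_N$ applied to the second component of the right-hand side. Take a ball containing the values of $v$ and $w$, and let $\lambda'$ be the constant given by Lemma \ref{lem:contr} for this ball. In both cases $\|v-w\|_{\lambda'}\le\frac12\|v-w\|_{\lambda'}$, so $v=w$.
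\end{proof}

\subsection{Convergence to the graph limit equation}\label{sec:conv}

It remains to compare the two fixed points.

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
By \eqref{eq:fix},
\[
u_N-u=P_N(\Gamma u_N-\Gamma u)+(P_Nu-u).
\]
By \eqref{eq:contr}, the first term on the right has norm at most $\frac12\|u_N-u\|_\lambda$. Hence
\[
\|u_N-u\|_\lambda\le2\,\|P_Nu-u\|_\lambda ,
\]
which gives the upper bound in \eqref{eq:error} with $C=2e^{\lambda T}$. The lower bound holds because $u_N(t)$ is a step function and $P_N$ is the orthogonal projection in each component.

Finally, let $\delta>0$. Continuous functions on $I$ are dense in $H$, so the compact set $u([0,T])$ is covered by finitely many balls of radius $\delta$ whose centers $g_1,\dots,g_r$ are continuous. Then
\[
\varepsilon_N\le2\delta+\max_{1\le j\le r}\|g_j-P_Ng_j\|_H .
\]
The last term tends to $0$ because each $g_j$ is uniformly continuous. As $\delta$ is arbitrary, $\varepsilon_N\to0$.
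\end{proof}

\begin{rem}
The auxiliary result \cite[Theorem 2]{APD} states that $u$ is of class $\C^1$ with values in $L^\infty$. This is not part of the graph limit theorem. It follows from $u=\Gamma u$ if $\psi$ is also continuous from $L^\infty$ to $L^\infty$, but it can fail under Hyp.~\ref{hyp:psi} alone. Indeed, take $m_0=1$ and $\psi(s,x,m)=2+\sin\big(s^{-1/4}\int_Im\big)$ for $s>0$, so that Hyp.~\ref{hyp:psi} holds with $L_\psi=\sqrt2$ and $C_\psi=3$. The mass $a(t)=\int_Im(t)$ is positive and strictly increasing. For $t\ne t'$,
\[
\ninf{\partial_tm(t)-\partial_tm(t')}=\sup_{r\ge1}\big|\sin(a(t)r)-\sin(a(t')r)\big|\ge1,
\]
because the square of this difference of sines has mean value $1$ over $[1,\infty)$.
\end{rem}

\section{Relation with the Mean-field Limit}\label{sec:mf}

Following an observation of \cite{BKZ}, the mean-field limit is deduced from the graph limit in \cite[Theorem 5]{APD}, for the weight dynamics
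\begin{equation}\label{eq:psiS}
\psi(s,x,m)=m(s)\int_{I^k}m(s_1)\cdots m(s_k)\,S\big(x(s),x(s_1),\dots,x(s_k)\big)\,ds_1\cdots ds_k .
\end{equation}

\begin{hyp}\label{hyp:S}
The map $S:(\R^d)^{k+1}\to\R$ is Lipschitz, satisfies $|S|\le\bS$, and changes sign when two given arguments are exchanged.
\end{hyp}

Such dynamics need not satisfy Hyp.~\ref{hyp:psi}. They are nevertheless covered by the same argument, once the usual integrating factor is inserted in $\Gamma$ to keep the weights nonnegative.

\begin{theorem}\label{th:mf}
Assume Hyp.~\ref{hyp:phi} and \ref{hyp:S}, with $\psi$ given by \eqref{eq:psiS}. Let $x_0,m_0$ be bounded, with $m_0\ge0$ and $\int_Im_0=1$. Then the conclusions of Theorem \ref{th:main} hold, with uniqueness among solutions bounded in $L^\infty$.

Moreover, let $\mu_t$ be the image of $m(t,s)\,ds$ under $x(t,\cdot)$, and let $\mu^N_t:=\frac1N\sum_im_i(t)\delta_{x_i(t)}$. These are probability measures, and $\mu_t^N\to\mu_t$ in the bounded Lipschitz distance, uniformly on $[0,T]$. The limit is a weak solution of
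\begin{equation}\label{eq:mf}
\partial_t\mu_t+\nabla\cdot(W[\mu_t]\,\mu_t)=\sigma[\mu_t]\,\mu_t,
\end{equation}
where $W[\mu](y):=\int\phi(z-y)\,d\mu(z)$ and $\sigma[\mu](y):=\int S(y,z_1,\dots,z_k)\,d\mu(z_1)\cdots d\mu(z_k)$.
\end{theorem}

\begin{proof}
Let $\tilde K$ be the nonempty closed set of curves $(x,m)\in E$ such that, for all $t$,
\[
0\le m(t)\le Re^{\bS t},\qquad\int_Im(t)=1,\qquad\ninf{x(t)}\le Re^{2L_\phi t}.
\]
It is preserved by $P_N$. For $v=(x,m)\in\tilde K$, set
\[
(\tilde\Gamma v)(t):=e^{-\bS t}u_0+\int_0^te^{-\bS(t-\tau)}\big(F(v(\tau))+\bS v(\tau)\big)\,d\tau .
\]
The integrand in \eqref{eq:psiS}, including the factor $m(s)$, is a locally Lipschitz function of $(v(s),v(s_1),\dots,v(s_k))$. Hence $F$ is bounded in $L^\infty$ and Lipschitz for $\|\cdot\|_H$ on every ball of $L^\infty$. The last computation of Lemma \ref{lem:contr} then shows that $\tilde\Gamma$ satisfies \eqref{eq:contr} on $\tilde K$ for $\lambda$ large.

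Along $v\in\tilde K$ we have $|\psi|\le\bS m$ and $|V|\le2L_\phi\ninf x$, while $\int_I\psi=0$ by antisymmetry. Thus, at time $\tau$,
\[
0\le\psi+\bS m\le2\bS Re^{\bS\tau},\qquad\int_I(\psi+\bS m)=\bS,\qquad|V+\bS x|\le(2L_\phi+\bS)Re^{2L_\phi\tau}.
\]
The identity $e^{-\bS t}+\int_0^te^{-\bS(t-\tau)}(c+\bS)e^{c\tau}d\tau=e^{ct}$, used with $c=\bS$, $c=0$ and $c=2L_\phi$, gives $\tilde\Gamma\tilde K\subset\tilde K$.

We obtain fixed points $u=\tilde\Gamma u$ and $u_N=P_N\tilde\Gamma u_N$ in $\tilde K$. Since $P_Nu_N=u_N$, differentiation yields $\partial_tu=F(u)$ and $\partial_tu_N=P_NF(u_N)$. So they solve \eqref{eq:GL} and \eqref{eq:GLN}, and $u$ is Lipschitz in $L^\infty$ by \eqref{eq:int}. The uniqueness proof of Theorem \ref{th:main} applies with a ball of $L^\infty$ in place of $B_\rho$, and the proof of part (ii) applies word for word to $\tilde\Gamma$.

We conclude as in \cite{APD}. The measures are probabilities because $u,u_N\in\tilde K$. If $f$ is $1$-Lipschitz and $|f|\le1$, then at each time
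\[
\Big|\int f\,d\mu^N_t-\int f\,d\mu_t\Big|=\Big|\int_I\big(m_Nf(x_N)-mf(x)\big)\,ds\Big|\le\ntwo{m_N-m}+\ntwo m\,\ntwo{x_N-x},
\]
which tends to $0$ uniformly in $t$ and $f$. If $f\in\C_c^\infty(\R^d)$, Taylor's formula shows that $t\mapsto f(x(t))$ is differentiable in $L^2$, because $x$ is $\C^1$ in $L^2$ and Lipschitz in $L^\infty$. Therefore
\[
\frac d{dt}\int f\,d\mu_t=\int_I\big(m\,\nabla f(x)\cdot V(u)+f(x)\,\psi(\cdot,u)\big)\,ds=\int\big(\nabla f\cdot W[\mu_t]+f\,\sigma[\mu_t]\big)\,d\mu_t ,
\]
and this is \eqref{eq:mf} tested against $f$.
\end{proof}

\end{document}
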